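\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[An integral test for the singular set of the NSE]{An integral test for the singular set of the Navier-Stokes equations in four and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study suitable weak solutions of the incompressible Navier-Stokes equations in dimension $d=4$ or $d=3$. Their singular set is shown to have zero parabolic Hausdorff measure for the gauge $r^{d-2}\ell^2(r)$ whenever $\ell$ is a weight with $\int_0 dr/(r\ell(r))=\infty$, and in particular for the gauge $r^{d-2}\log^2(1/r)$. This covers the first blow-up time of classical solutions in four dimensions. The same estimate holds at all positive times for the weak solutions in $\bR^4$ given by Leray's approximation, which are not known to be suitable.
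\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the set $S$ near which a solution of the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
u_t+u\cdot\nabla u-\Delta u+\nabla p=0,\qquad \operatorname{div}u=0
\end{equation}
fails to be bounded. The equations are posed in $Q_T=\Omega\times(0,T)$, where $\Omega\subset\bR^d$ is open. Our main interest is in $d=4$, but the proof also covers $d=3$. We write $\cP^h$ for the parabolic Hausdorff measure with gauge $h$, and $\cP^s$ when $h(r)=r^s$.

For $d=3$, partial regularity began with the work of V. Scheffer \cite{Sch77}. L. Caffarelli, R. Kohn and L. Nirenberg \cite{CKN} proved that $\cP^1(S)=0$ for suitable weak solutions; see also \cite{Lin,LS}. The first logarithmic refinement is due to H. J. Choe and J. Lewis \cite{CL}, who obtained $\cP^h(S)=0$ for $h(r)=r|\log r|^\sigma$ with $\sigma<3/44$. W. Ren, Y. Wang and G. Wu \cite{RWW} enlarged the range to $\sigma<27/113$. The strongest result known to us is that of Z. Lei and X. Ren \cite{LR}. They reached $\sigma=1$, and remarked that a further factor $\log\log|\log r|$ is allowed.

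For $d=4$, Scheffer \cite{Sch78} constructed weak solutions whose singular set has finite three-dimensional measure. H. Dong and D. Du \cite{DD} showed that the singular set of a classical solution at its first blow-up time has zero two-dimensional Hausdorff measure. H. Dong and X. Gu \cite{DG}, and independently Y. Wang and G. Wu \cite{WW}, extended this to $\cP^2(S)=0$ for suitable weak solutions. We know of no logarithmic refinement in this dimension.

\begin{remark}
It is not known whether suitable weak solutions exist for arbitrary data in four dimensions. Using concentration measures, B. Wu \cite{Wu} proved that Leray's approximation in $\bR^4$, also with a force, yields weak solutions with $\cP^2(S)<\infty$.
\end{remark}

We prove that, for $d=4$ and $d=3$, every suitable weak solution satisfies
\begin{equation}\label{test}
\cP^h(S)=0\quad\text{for}\quad h(r)=r^{d-2}\ell^2(r)\quad\text{if}\quad \int_0^1\frac{dr}{r\ell(r)}=\infty .
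\end{equation}
Here $\ell$ is subject only to two monotonicity conditions, given in Section \ref{Sec2}. For example, one may take
$$
h(r)=r^{d-2}\,|\log r|^2\,(\log|\log r|)^2
$$
for small $r$. Thus the theorems of \cite{DD,DG,WW} are improved by two powers of the logarithm, and that of \cite{LR} by one. We also prove \eqref{test} for every limit of Leray's approximation in $\bR^4$. In the unforced case, this replaces the finite $\cP^2$ measure of \cite{Wu} by zero $\cP^h$ measure.

The closest earlier argument is that of \cite{LR}. From it we take the idea that different scales must be paid for by different parts of the dissipation $\int|\nabla u|^2$. The bound of the scaled local energy by the square of the scaled dissipation also appears there. Our gain comes from using the two facts together: a cylinder which contains much dissipation must also spend much at its own scale.

In four dimensions the cubic term is critical for the Sobolev embedding, so the contribution of much smaller scales to the energy flux does not decay. We therefore distribute a square function of the type introduced by J. Dorronsoro \cite{Dor} among the scales according to the \emph{energy} of each of its terms. This is done in Lemma \ref{share}, the main new estimate of the paper.

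\begin{remark}
The following heuristic, which is not used in the proofs, explains \eqref{test}. Suppose that at scale $r_k=2^{-k}$ there are $1/h(r_k)$ eddies with Reynolds number $R_k$. Their total energy is $e_k=R_k^2/\ell^2(r_k)$. A fraction of order $1/R_k$ is dissipated before the energy reaches the next scale. Hence $\sqrt{e_k}$ drops by about $1/\ell(r_k)$ at each step, and the cascade can continue forever only if $\sum_k1/\ell(r_k)<\infty$. A cost equal to length times the square root of the transported mass is familiar from branched transport \cite{BCM}, and this analogy suggested the form of the argument.
\end{remark}

\begin{remark}
We do not lower the bound $d-2$ on the Hausdorff dimension. Our covering estimate uses only the local energy inequality and the equation for the pressure. For $d=3$, the examples of Scheffer \cite{Sch87} show that these alone cannot lower it. We do not treat points of $\partial\Omega$, and we do not claim that the integral condition in \eqref{test} is necessary.
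\end{remark}

Section \ref{Sec2} contains the main results, Theorems \ref{thm1}--\ref{thm3}, and the statements of the intermediate steps. An $\epsilon$-regularity criterion is proved in Section \ref{Sec3}, and the covering estimate in Section \ref{Sec4}. The theorems are deduced in Section \ref{Sec5}.

Throughout, $d\in\{3,4\}$, points of space-time are written $z=(x,t)$, and repeated indices are summed. The letter $N$ stands for positive constants which depend only on $d$ and may change from line to line.

\section{Setting and main results}\label{Sec2}

It is convenient to use cubes in place of balls. We put
$$
B(x_0,r)=x_0+(-r,r)^d,\qquad Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0).
$$
For a cube $q=B(x_0,r)$ we write $r(q)=r$. We denote by $[f]_q$ the mean of $f$ over $q$, and by $P_qf$ the orthogonal projection of $f$ in $L_2(q)$ onto the affine functions. All cylinders on which a solution is considered are assumed to have their closure in $\Omega\times(0,T]$.

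We treat \eqref{NS} together with Leray's regularization
\begin{equation}\label{NSd}
u_t+(J_\delta u)\cdot\nabla u-\Delta u+\nabla p=0,\qquad\operatorname{div}u=0 .
\end{equation}
Here $J_0u=u$. For $\delta>0$ we take $\Omega=\bR^d$, and $J_\delta$ is convolution in $x$ with a standard nonnegative radial mollifier supported in $\{|x|<\delta\}$. Note that $J_\delta$ preserves affine functions.

A pair $(u,p)$ is a \emph{suitable weak solution} of \eqref{NSd} if the following hold. On every cylinder as above, $u\in L^t_\infty L^x_2$, $\nabla u\in L_2$ and $p\in L_{3/2}$. The equations hold in the sense of distributions. Finally, for every nonnegative $\psi\in C_0^\infty(\Omega\times(0,\infty))$ and a.e.\ $t\in(0,T)$,
\begin{multline}\label{LEI}
\int_\Omega|u|^2\psi(x,t)\,dx+2\int_{Q_t}|\nabla u|^2\psi\,dz\\
\le\int_{Q_t}\big\{|u|^2(\psi_t+\Delta\psi)+(|u|^2J_\delta u+2pu)\cdot\nabla\psi\big\}\,dz .
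\end{multline}
A point of $\Omega\times(0,T]$ is \emph{regular} if it has a neighborhood $U$ in $\bR^{d+1}$ such that $u$ is essentially bounded in $U\cap Q_T$. The remaining points form the \emph{singular set} $S$. Points with $t=T$ are included.

Let $u_0\in L_2(\bR^4)$ be divergence free and let $\delta_m\downarrow0$. We recall the following standard facts; see \cite{Leray} and, for $d=4$, \cite[Section 2.1]{Wu}. The system \eqref{NSd} with $\delta=\delta_m$ and initial value $u_0$ has a global suitable weak solution $(u^m,p^m)$. The sequence $u^m$ is bounded in the energy space and in $L_3(\bR^4\times(0,\infty))$, and $p^m$ is bounded in $L_{3/2}(\bR^4\times(0,\infty))$. Along a subsequence, $(u^m,p^m)$ converges weakly in $L_3\times L_{3/2}$, and $u^m$ converges strongly in $L_{2,\rm loc}$. The limit $(u,p)$ is a Leray-Hopf weak solution of \eqref{NS}. We call any such pair a \emph{Leray limit}, and keep the index $m$ for the subsequence.

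We call $\ell:(0,\infty)\to[1,\infty)$ a \emph{weight} if $\ell(r)$ is nonincreasing and $r^{1/4}\ell(r)$ is nondecreasing. The weight is \emph{divergent} if $\int_0^1dr/(r\ell(r))=\infty$. For example, $|\log r|$ and $|\log r|\log|\log r|$, continued by a constant for $r$ larger than a small $r_0$, are divergent weights. We always write
$$
h(r)=r^{d-2}\ell^2(r).
$$
The measure $\cP^h$ is the Hausdorff measure with gauge $h$ for the metric $\max\{|x-y|_\infty,|t-s|^{1/2}\}$. Since $h$ is increasing and $h(2r)\le4h(r)$, the definition by coverings with cylinders gives the same null sets.

The following quantities are invariant under the scaling of \eqref{NS}. With $B=B(x_0,r)$ and $Q=Q(z_0,r)$, let
\begin{gather*}
A(z_0,r)=\esssup_{t_0-r^2<t<t_0}\frac1{r^{d-2}}\int_B|u|^2\,dx,\qquad
E(z_0,r)=\frac1{r^{d-2}}\int_Q|\nabla u|^2\,dz,\\
C(z_0,r)=\frac1{r^{d-1}}\int_Q|u|^3\,dz,\qquad
W(z_0,r)=\frac1{r^{d-1}}\int_Q|u-P_Bu|^3\,dz,\\
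\Phi(z_0,r)=C(z_0,r)+\frac1{r^{d-1}}\int_Q|p-[p]_B|^{3/2}\,dz .
\end{gather*}
Means and projections are taken at each fixed time. We omit $z_0$ when it is clear.

Our main results are the following.

\begin{theorem}\label{thm1}
Let $d=4$ or $d=3$, and let $(u,p)$ be a suitable weak solution of \eqref{NS} in $Q_T$. Then $\cP^h(S)=0$ for every divergent weight $\ell$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Omega$ be $\bR^4$ or a smooth bounded domain in $\bR^4$. Let $u$ be a classical solution of \eqref{NS} with finite energy, vanishing on $\partial\Omega$, and let $T<\infty$ be its first blow-up time. Then, for every divergent weight $\ell$, the set $\{x\in\Omega:(x,T)\in S\}$ has zero Hausdorff measure for the gauge $r^2\ell^2(r)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $(u,p)$ be a Leray limit in $\bR^4\times(0,\infty)$. Then $\cP^h(S)=0$ for every divergent weight $\ell$. In particular, every divergence free $u_0\in L_2(\bR^4)$ is the initial value of a global Leray-Hopf weak solution with this property.
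\end{theorem}

We use two elementary facts. The inequality $\|u\|_{L_3}^3\le\|u\|_{L_2}\|u\|_{L_4}^2$ and the Sobolev embedding give
\begin{equation}\label{interp}
C(r)\le N\big(A(r)+E(r)\big)^{3/2}.
\end{equation}
Also,
\begin{equation}\label{mono}
\Phi(z_1,s)\le N(r/s)^3\Phi(z_0,r)\quad\text{if } Q(z_1,s)\subset Q(z_0,r).
\end{equation}

The proof has three steps. In all lemmas below that involve a solution, $(u,p)$ is a suitable weak solution of \eqref{NSd} with some $\delta\ge0$. The first step compares the above quantities on two cylinders.

\begin{lemma}\label{energy}
If $\delta\le\rho/4$ and $\theta\in(0,1/2]$, then
$$
A(\theta\rho)+E(\theta\rho)\le N\theta^2\min\{A(\rho),\Phi^{2/3}(\rho)\}+N\theta^{-3}\Phi(\rho).
$$
\end{lemma}

\begin{lemma}\label{decay}
If $\delta\le\rho/4$ and $Q(z_1,\theta\rho)\subset Q(z_0,\rho/2)$, then
\begin{align}
\Phi(z_1,\theta\rho)&\le N\theta\,\Phi(z_0,\rho)+N\theta^{-7}W(z_0,\rho),\label{dec1}\\
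\Phi(z_1,\theta\rho)&\le N\theta^{5/2}\Phi(z_0,\rho)+N\theta^{-3}C(z_0,\rho).\label{dec2}
\end{align}
\end{lemma}

\begin{prop}\label{eps}
There is $\epsilon_0=\epsilon_0(d)\in(0,1/2)$ such that $u$ is essentially bounded in $Q(z_0,r/4)$ in each of the following cases.

(i) $(u,p)$ is a suitable weak solution of \eqref{NS} and $\Phi(z_0,r)\le\epsilon_0$.

(ii) $(u,p)$ is a Leray limit and $\liminf_m\Phi^m(z_0,r)\le\epsilon_0$, where $\Phi^m$ is computed for $(u^m,p^m)$.
\end{prop}

Criteria of this kind are known \cite{CKN,Lin,DD,DG,WW,Wu}. We include a proof in order to have both cases in the same form and up to the final time.

In the second step we divide the dissipation among the cells of a parabolic grid. For $j\in\bZ$ let
$$
\cQ_j=\{B(x,4\cdot2^{-j}):x\in2^{-j}\bZ^d\},\qquad\cQ=\bigcup_j\cQ_j .
$$
Each point lies in at most $8^d$ cubes of $\cQ_j$. Bisecting the sides of a cube of $\cQ_j$ gives $2^d$ cubes of $\cQ_{j+1}$. For a scalar or vector function $f$, put
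$$
b(q)=\|f-P_qf\|_{L_2(q)},\qquad\beta(q)=b^2(q)/r^2(q).
$$
Clearly $b(q')\le b(q)\le\|f\|_{L_2(q)}$ when $q'\subset q$.

\begin{lemma}\label{cubes}
For $q_0\in\cQ$ and $f\in W^1_2(q_0)$,
\begin{align}
\int_{q_0}|f-P_{q_0}f|^3\,dx&\le N\,r(q_0)^{2-d/2}\sum_{q\in\cQ,\,q\subset q_0}b(q)\beta(q),\label{cubic}\\
\sum_{q\in\cQ,\,q\subset q_0}\beta(q)&\le N\int_{q_0}|\nabla f|^2\,dx.\label{square}
\end{align}
\end{lemma}

Inequality \eqref{square} is the elementary $L_2$ case of Dorronsoro's theorem \cite{Dor}.

Let $\Lambda\ge16$ be a power of $2$, to be fixed in Lemma \ref{share}, and put $r_k=\Lambda^{-k}$. A \emph{cell of generation $k$} is a set
$$
v=\big(x_v+[0,r_k)^d\big)\times(t_v-r_k^2,t_v],\qquad x_v\in r_k\bZ^d,\quad t_v\in T-r_k^2\{0,1,2,\dots\}.
$$
It has parabolic diameter $r_k$. It is the disjoint union of finitely many cells of generation $k+1$, called its \emph{children}. Set
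$$
\tau_v=\min\{t_v+r_k^2,T\},\qquad z_v=(x_v,\tau_v),\qquad\varphi_v=\Phi(z_v,8r_k)/\epsilon_0 .
$$
We call $v$ \emph{active} if $\varphi_v>1$. If $w$ is a child of $v$, then $|x_w-x_v|_\infty<r_k$ and $\tau_v-2r_k^2\le\tau_w\le\tau_v$. Hence
\begin{equation}\label{nest}
Q(z_w,8r_{k+1})\subset Q(z_v,2r_k).
\end{equation}
We call a cell $v_0$ of generation $k_0$ a \emph{root} if the closure of $Q(z_{v_0},8r_{k_0})$ lies in $\Omega\times(0,T]$. By \eqref{nest}, $\varphi_v$ is then defined for all cells $v\subset v_0$.

\begin{lemma}\label{share}
There are $\Lambda$ and $K\ge1$, depending only on $d$, with the following property. Let $v_0$ be a root of generation $k_0$, let $n>k_0$, and suppose $\delta\le r_n$. Let $\lambda_k$, $k_0\le k<n$, be positive numbers such that $\sigma_k:=\lambda_kr_k^{d/2-1}$ satisfies $\sigma_{k+1}\le\sigma_k/2$ for $k_0\le k<n-1$.

Then one can assign numbers $\mu_v\ge0$ to the cells $v\subset v_0$ of generations $k_0,\dots,n-1$ so that, for every active $v$ of generation $k<n$ and every child $w$ of $v$,
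\begin{gather}
\sum_{v'\subset v}\mu_{v'}\le r_k^{d-2}\varphi_v,\label{pack}\\
\varphi_w\le K\varphi_v,\qquad
\varphi_w\le\frac{\varphi_v}{e}\Big[1+K\frac{\mu_v}{r_k^{d-2}}\Big(\frac{\lambda_k}{\varphi_v}+\frac1{\lambda_k}\Big)\Big].\label{step}
\end{gather}
The sum in \eqref{pack} is over the cells $v'\subset v$ of all generations $k,\dots,n-1$.
\end{lemma}

The third step is combinatorial. For a root $v_0$ of generation $k_0$ and $n>k_0$, let $S_n(v_0)$ be the union of those cells $w\subset v_0$ of generation $n$ for which every cell $v$ with $w\subset v\subset v_0$ is active.

\begin{prop}\label{cover}
Let $(u,p)$ be a suitable weak solution of \eqref{NSd} with $\delta\le r_n$, let $\ell$ be a weight, and put $\Sigma_n=\sum_{k=k_0}^{n-1}1/\ell(r_k)$. If $\varphi_{v_0}\le\exp(\Sigma_n/(28K))$, then $S_n(v_0)$ can be covered by finitely many cells, of diameters $s_i$, such that
$$
\sum_ih(s_i)\le(28K)^2\,r_{k_0}^{d-2}\,\varphi_{v_0}\,\Sigma_n^{-2}.
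$$
\end{prop}

The theorems follow from Propositions \ref{eps} and \ref{cover} by letting $n\to\infty$.

\section{Proof of Proposition \ref{eps}}\label{Sec3}

Let $\Gamma(x,t)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ be the heat kernel. Fix a smooth function $0\le\chi\le1$ on $\bR^{d+1}$ which equals $1$ on $Q(0,1/2)$ and vanishes on $\{t<0\}\setminus Q(0,3/4)$. We use the test functions below only for $t\le t_0$, so they may be cut off at later times.

{\bf Proof of Lemma \ref{energy}.} As in \cite{CKN,DD}, we use a backward heat kernel. Put $s=\theta\rho$ and
$$
\psi(x,t)=\chi\Big(\frac{x-x_0}\rho,\frac{t-t_0}{\rho^2}\Big)\,\Gamma(x-x_0,t_0+s^2-t).
$$
On $Q(z_0,s)$ we have $\psi\ge s^{-d}/N$. On $Q(z_0,\rho)$ we have
$$
|\nabla\psi|\le Ns^{-d-1},\qquad|\psi_t+\Delta\psi|\le N\rho^{-d-2}.
$$
The last bound holds because $\psi_t+\Delta\psi=0$ in $Q(z_0,\rho/2)$.

Since $\operatorname{div}u=0$, we may replace $p$ by $p-[p]_{B(x_0,\rho)}$ in \eqref{LEI}. Since $\delta\le\rho/4$, the $L_3$ norm of $J_\delta u$ on $B(x_0,3\rho/4)$ is at most that of $u$ on $B(x_0,\rho)$. Thus \eqref{LEI} and H\"older's inequality give
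$$
s^{-2}\big(A(s)+E(s)\big)\le N\rho^{-d-2}\int_{Q(z_0,\rho)}|u|^2\,dz+Ns^{-d-1}\rho^{d-1}\Phi(\rho).
$$
Finally, $\rho^{-d}\int_{Q(z_0,\rho)}|u|^2\,dz$ is bounded both by $A(\rho)$ and by $NC^{2/3}(\rho)$, and $\theta^{1-d}\le\theta^{-3}$. \qed

\medskip
{\bf Proof of Lemma \ref{decay}.} Let $B=B(x_0,\rho)$, $B^*=B(x_0,3\rho/4)$ and $B'=B(x_1,\theta\rho)\subset B(x_0,\rho/2)$. We first work at a fixed time, outside a null set. Write
$$
\bar u=P_Bu,\qquad\tilde u=u-\bar u,\qquad U=\|u\|_{L_3(B)},\qquad V=\|\tilde u\|_{L_3(B)}.
$$
All norms on the space of affine functions are equivalent, so
$$
\sup_B\big(|\bar u|+\rho|\nabla\bar u|\big)\le N\rho^{-d/3}U .
$$
It follows that $V\le NU$ and
\begin{equation}\label{vel}
\int_{B'}|u|^3\,dx\le N\theta^dU^3+NV^3 .
\end{equation}

In $B^*$ we have $J_\delta u=\bar u+J_\delta\tilde u$. Therefore the tensor
$$
R_{ij}=u_iJ_\delta u_j-\bar u_i\bar u_j=\tilde u_iJ_\delta u_j+\bar u_iJ_\delta\tilde u_j
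$$
satisfies $\|R\|_{L_{3/2}(B^*)}\le NUV$. Taking the divergence of \eqref{NSd}, we get
$$
-\Delta p=\partial_i\partial_jR_{ij}+c\quad\text{in }B^*,\qquad c=\partial_i\partial_j(\bar u_i\bar u_j).
$$
Here $c$ does not depend on $x$, and $|c|\le N\rho^{-2-2d/3}U^2$. Decompose $p-[p]_B=p_1+p_2+p_3$, where
$$
p_1=(-\Delta)^{-1}\partial_i\partial_j(R_{ij}1_{B^*}),\qquad p_2=-\frac{c}{2d}|x-x_0|^2 .
$$
By the Calder\'on-Zygmund estimate and the bound on $c$,
$$
\int_{\bR^d}|p_1|^{3/2}\,dx\le N(UV)^{3/2},\qquad\sup_B|p_2|^{3/2}\le N\rho^{-d}U^3 .
$$
The function $p_3$ is harmonic in $B^*$. The interior gradient estimate gives
\begin{align*}
\int_{B'}|p_3-[p_3]_{B'}|^{3/2}\,dx&\le N\theta^{d+3/2}\int_{B^*}|p_3|^{3/2}\,dx\\
&\le N\theta^{d+3/2}\Big(\int_B|p-[p]_B|^{3/2}\,dx+U^3\Big).
\end{align*}
Together with \eqref{vel}, these bounds yield
\begin{multline*}
\int_{B'}\big(|u|^3+|p-[p]_{B'}|^{3/2}\big)\,dx\\
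\le N\theta^{d+3/2}\int_B|p-[p]_B|^{3/2}\,dx+N\theta^dU^3+N(UV)^{3/2}.
\end{multline*}
Integrate in time, apply the Cauchy-Schwarz inequality to the last term, and divide by $(\theta\rho)^{d-1}$. We obtain
$$
\Phi(z_1,\theta\rho)\le N\theta^{5/2}\Phi+N\theta C+N\theta^{-3}C^{1/2}W^{1/2},
$$
with the right-hand side evaluated at $(z_0,\rho)$. Young's inequality gives \eqref{dec1}, and $W\le NC$ gives \eqref{dec2}. \qed

\medskip
{\bf Proof of Proposition \ref{eps}.} By scaling we may take $r=1$. We first show that, if $\epsilon_0$ is small, every suitable weak solution of \eqref{NSd} with $\Phi(z_0,1)\le2\epsilon_0$ satisfies
\begin{equation}\label{morrey}
\Phi(z_1,s)\le Ns^2\quad\text{for }z_1\in Q(z_0,1/4),\ \ 0<s\le1/4,\ \ s\ge4\delta .
\end{equation}
We may assume $\delta\le1/16$. Center all quantities at $z_1$ and put $Y=(A+E)^{3/2}$. By \eqref{mono} and Lemma \ref{energy} with $\rho=\theta=1/2$, we have $\Phi(1/4)+Y(1/4)\le N\epsilon_0$.

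For $4\delta\le\rho\le1/4$ and $\theta\le1/2$, Lemma \ref{energy}, \eqref{dec2} and \eqref{interp} give
\begin{align*}
Y(\theta\rho)&\le N\theta^3Y(\rho)+N\theta^{-9/2}\Phi^{3/2}(\rho),\\
\Phi(\theta\rho)&\le N\theta^{5/2}\Phi(\rho)+N\theta^{-3}Y(\rho).
\end{align*}
Hence $\Psi=\Phi+\theta^{-6}Y$ satisfies
$$
\Psi(\theta\rho)\le\big(N\theta^{5/2}+N\theta^{-11}\Psi^{1/2}(\rho)\big)\Psi(\rho).
$$
Fix $\theta$ so that $N\theta^{5/2}\le\theta^2/2$. Then fix $\epsilon_0$ so small that $N\theta^{-11}\Psi^{1/2}(1/4)\le\theta^2/2$. By induction, $\Psi(\theta^j/4)\le\theta^{2j}\Psi(1/4)$ as long as $\theta^j/4\ge4\delta$. With \eqref{mono}, this proves \eqref{morrey}.

In case (i), \eqref{morrey} holds for all $s\in(0,1/4]$. The same is true in case (ii). Indeed, apply \eqref{morrey} to a subsequence with $\Phi^m(z_0,1)\le2\epsilon_0$, and use weak lower semicontinuity for fixed $z_1$ and $s$. From now on we only use this bound and the fact that $(u,p)$ solves \eqref{NS} in the sense of distributions.

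Let $z_1\in Q(z_0,1/4)$ and $J>2$. Put
$$
\chi_j=\chi\big(2^j(x-x_1),4^j(t-t_1)\big),\quad G=\Gamma(x-x_1,t_1+4^{-J}-t),\quad\psi=G\chi_2 .
$$
For $t_1$ outside a null set which is independent of $x_1$ and $J$,
$$
\int u\psi(x,t_1)\,dx=\int_{Q(z_1,1/4)}\big\{u(\psi_t+\Delta\psi)+u\,(u\cdot\nabla\psi)+p\nabla\psi\big\}\,dz .
$$
The first term on the right is bounded by $N$, because $|\psi_t+\Delta\psi|\le N$.

For the other two terms write $\psi=\sum_{j=2}^J\psi_j$, where $\psi_j=G(\chi_j-\chi_{j+1})$ for $j<J$ and $\psi_J=G\chi_J$. For $t<t_1$, the function $\psi_j$ vanishes outside $Q(z_1,\frac342^{-j})$, and $|\nabla\psi_j|\le N2^{j(d+1)}$. In the term containing $\psi_j$ we may subtract $[p]_{B(x_1,2^{-j})}$ from $p$. By H\"older's inequality and \eqref{morrey},
$$
\Big|\int u\psi(x,t_1)\,dx\Big|\le N+N\sum_{j=2}^J2^j\Phi^{2/3}(z_1,2^{-j})\le N+N\sum_{j=2}^\infty2^{-j/3}.
$$
If $x_1$ is a Lebesgue point of $u(\cdot,t_1)$, the left-hand side tends to $|u(z_1)|$ as $J\to\infty$. Thus $|u|\le N$ a.e.\ in $Q(z_0,1/4)$. \qed

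\section{Proof of Proposition \ref{cover}}\label{Sec4}

{\bf Proof of Lemma \ref{cubes}.} Put $I(q)=\int_q|f-P_qf|^3\,dx$, which is finite by the Sobolev embedding. Let $q'$ be one of the $2^d$ cubes obtained by bisecting $q$. On $q'$ we have
$$
f-P_qf=(f-P_{q'}f)+g,\qquad g=P_{q'}(f-P_qf).
$$
Both terms have $L_2(q')$ norm at most $b(q)$. Since $g$ is affine, $\sup_{q'}|g|\le Nr(q)^{-d/2}b(q)$. The inequality $|y+g|^3\le|y|^3+N|g|(|y|^2+|g|^2)$ therefore gives
$$
I(q)\le\sum_{q'}I(q')+Nr(q)^{-d/2}b^3(q)=\sum_{q'}I(q')+Nr(q)^{2-d/2}b(q)\beta(q).
$$
Iterate this, starting from $q_0$. After $m$ bisections the remainder is the sum of $I(q')$ over the $2^{md}$ cubes so obtained. It tends to zero as $m\to\infty$. This is clear for $f\in C(\overline{q_0})$, and follows for $f\in L_3(q_0)$ by density, since the operators $P_{q'}$ are uniformly bounded on $L_3(q')$. As $d\le4$, we have $r(q)^{2-d/2}\le r(q_0)^{2-d/2}$, and \eqref{cubic} follows.

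For \eqref{square}, extend $f-[f]_{q_0}$ to $F\in W^1_2(\bR^d)$ with $\|\nabla F\|_{L_2(\bR^d)}\le N\|\nabla f\|_{L_2(q_0)}$. Define $F_j$ by $\hat F_j=\hat F1_{\{|\xi|\le2^j\}}$. For $q\in\cQ_j$ with $q\subset q_0$, Poincar\'e's inequality gives
$$
b(q)\le\|F-F_j\|_{L_2(q)}+N4^{-j}\|\nabla^2F_j\|_{L_2(q)} .
$$
By the bounded overlap of $\cQ_j$ and Plancherel's theorem, the sum in \eqref{square} is at most
$$
N\int\sum_j\big(4^j1_{\{|\xi|>2^j\}}+4^{-j}|\xi|^41_{\{|\xi|\le2^j\}}\big)|\hat F|^2\,d\xi\le N\int|\xi|^2|\hat F|^2\,d\xi .
$$
This proves \eqref{square}. \qed

\medskip
{\bf Proof of Lemma \ref{share}.} Let $v$ be a cell of generation $k<n$ and let $w$ be a child of $v$. By \eqref{nest} we may apply \eqref{dec1} with $\rho=4r_k$ and $\theta=2/\Lambda$. Using also \eqref{mono}, we get
$$
\varphi_w\le N\Lambda^{-1}\varphi_v+N\Lambda^7\epsilon_0^{-1}W(z_v,4r_k).
$$
Fix $\Lambda\ge16$, a power of $2$, so that $N\Lambda^{-1}\le1/e$. Since $\Lambda$ and $\epsilon_0$ depend only on $d$, we now have
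\begin{equation}\label{child}
\varphi_w\le\varphi_v/e+NW(z_v,4r_k),\qquad\varphi_w\le N\varphi_v ,
\end{equation}
where the second bound comes from \eqref{mono}. If $v$ is active, then $\varphi_v^{2/3}\le\varphi_v$, and Lemma \ref{energy} gives
\begin{equation}\label{AE}
A(z_v,4r_k)+E(z_v,4r_k)\le N\varphi_v .
\end{equation}

Write $Q(z_v,4r_k)=q_v\times I_v$, and note that $q_v\in\cQ$. Let $b(q,t)$ and $\beta(q,t)$ be the quantities of Lemma \ref{cubes} for $f=u(\cdot,t)$. With $\zeta(s)=s/(1+s^2)$, define
$$
\tilde\mu_v=\int_{I_v}\ \sum_{q\in\cQ,\,q\subset q_v}\zeta\Big(\frac{b(q,t)}{\sigma_k}\Big)\beta(q,t)\,dt .
$$
Thus a term $\beta(q,t)$ is charged mainly to the generation $k$ for which $\sigma_k$ is comparable to $b(q,t)$, however small $q$ may be.

We first bound the sum of these numbers. Since $\zeta(s)\le\min\{s,1/s\}$ and $\sigma_{j+1}\le\sigma_j/2$,
$$
\sum_j\zeta(b/\sigma_j)\le4\quad\text{for every }b\ge0 .
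$$
For fixed $q$, $t$ and $j$, at most $N$ cells $v'$ of generation $j$ satisfy $q\subset q_{v'}$ and $t\in I_{v'}$. Moreover, $q_{v'}\times I_{v'}\subset q_v\times I_v$ if $v'\subset v$, by \eqref{nest}. Hence \eqref{square} and \eqref{AE} give, for active $v$,
\begin{equation}\label{pack2}
\sum_{v'\subset v}\tilde\mu_{v'}\le N\int_{I_v}\sum_{q\subset q_v}\beta(q,t)\,dt\le N\int_{q_v\times I_v}|\nabla u|^2\,dz\le N_1r_k^{d-2}\varphi_v ,
\end{equation}
with $N_1=N_1(d)$.

Next we bound $W$. Let $v$ be active. For $q\subset q_v$ and a.e.\ $t\in I_v$, \eqref{AE} shows that $b=b(q,t)$ satisfies $b^2\le Nr_k^{d-2}\varphi_v$. Therefore
$$
b=\Big(\sigma_k+\frac{b^2}{\sigma_k}\Big)\zeta\Big(\frac b{\sigma_k}\Big)\le Nr_k^{d/2-1}\Big(\lambda_k+\frac{\varphi_v}{\lambda_k}\Big)\zeta\Big(\frac b{\sigma_k}\Big).
$$
Insert this in \eqref{cubic} with $q_0=q_v$ and integrate over $I_v$. Since $(1-d)+(2-d/2)+(d/2-1)=2-d$, we obtain
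\begin{equation}\label{Wbound}
W(z_v,4r_k)\le Nr_k^{2-d}\Big(\lambda_k+\frac{\varphi_v}{\lambda_k}\Big)\tilde\mu_v .
\end{equation}
Put $\mu_v=\tilde\mu_v/N_1$. Then \eqref{pack2} is \eqref{pack}, while \eqref{child} and \eqref{Wbound} give \eqref{step}. None of the constants depends on $n$ or on the numbers $\lambda_k$. \qed

\medskip
{\bf Proof of Proposition \ref{cover}.} We may assume that $S_n(v_0)$ is not empty. Put $\ell_k=\ell(r_k)$, $\kappa=1/(28K)$, and
$$
\gamma_k=\kappa\sum_{j=k}^{n-1}\frac1{\ell_j},\qquad\lambda_k=\gamma_k\ell_k,\qquad\omega_k=\frac{\gamma_k}{\ell_k}\qquad(k_0\le k\le n),
$$
so that $\gamma_n=0$. The sequences $\gamma_k$ and $\omega_k$ are decreasing. Since $\ell$ is a weight, $\ell_k\le\ell_{k+1}\le\Lambda^{1/4}\ell_k$. Hence $\sigma_k=\lambda_kr_k^{d/2-1}$ satisfies $\sigma_{k+1}\le\Lambda^{-1/4}\sigma_k\le\sigma_k/2$. Let $\mu_v$ be given by Lemma \ref{share} for this choice of $\lambda_k$.

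\emph{Reduction to one chain of cells.} Let $\cT$ be the family of cells $v\subset v_0$ of generations $k_0,\dots,n$ which meet $S_n(v_0)$. All of them are active. For $v\in\cT$ of generation $n$, put $c_v=h(r_n)$ and $M_v=0$. For $v\in\cT$ of generation $k<n$, define recursively
$$
c_v=\min\Big\{h(r_k),\sum_wc_w\Big\},\qquad M_v=\mu_v+\sum_wM_w ,
$$
where $w$ runs over the children of $v$ in $\cT$. Then $c_v>0$. By induction, $v\cap S_n(v_0)$ has a finite covering by cells with $\sum_ih(s_i)=c_v$. By \eqref{pack}, $M_v\le r_k^{d-2}\varphi_v$. Since $\gamma_{k_0}=\kappa\Sigma_n$, it suffices to prove that
\begin{equation}\label{goal}
M_{v_0}/c_{v_0}\ge\gamma_{k_0}^2 .
\end{equation}

Define cells $v(k)\in\cT$, $k_0\le k\le n$, as follows. Let $v(k_0)=v_0$, and let $v(k+1)$ be a child $w\in\cT$ of $v(k)$ for which $M_w/c_w$ is smallest. For $v=v(k)$ write
$$
g_k=\frac{M_v}{c_v},\quad m_k=\frac{c_v}{r_k^{d-2}},\quad\varphi_k=\varphi_v,\quad y_k=\log\varphi_k>0 .
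$$
Then $g_n=0$, and
\begin{equation}\label{mk}
m_k\le\ell_k^2,\qquad g_km_k\le\varphi_k .
\end{equation}
For $k<n$ and $v=v(k)$, the choice of $v(k+1)$ gives
$$
M_v\ge\mu_v+g_{k+1}\sum_wc_w\ge\mu_v+g_{k+1}c_v .
$$
In other words, $g_k-g_{k+1}\ge\mu_v/c_v\ge0$. Taking logarithms in the second inequality of \eqref{step}, we conclude that
\begin{equation}\label{chain}
1+y_{k+1}-y_k\le K(g_k-g_{k+1})\,m_k\Big(\frac{\lambda_k}{\varphi_k}+\frac1{\lambda_k}\Big),\qquad k_0\le k<n .
\end{equation}

\emph{Summation along the chain.} Call $k\in\{k_0,\dots,n-1\}$ \emph{good} if
$$
\varphi_k\ge\lambda_k^2\quad\text{or}\quad g_k\ge\gamma_k^2 .
$$
In either case \eqref{mk} gives $m_k/\varphi_k\le\gamma_k^{-2}$, and so $m_k\lambda_k/\varphi_k\le1/\omega_k$. Also $m_k/\lambda_k\le1/\omega_k$. Thus, for good $k$, \eqref{chain} implies
\begin{equation}\label{good}
\omega_k(1+y_{k+1}-y_k)\le2K(g_k-g_{k+1}).
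\end{equation}

Suppose that $j<n$ and that all of $j,\dots,n-1$ are good. Since $\gamma_k^2-\gamma_{k+1}^2\le2\kappa\omega_k$, we have
$$
\sum_{k=j}^{n-1}\omega_k\ge\frac{\gamma_j^2}{2\kappa}=14K\gamma_j^2 .
$$
Since $\omega_k$ decreases and $y_k>0$, summation by parts gives
$$
\sum_{k=j}^{n-1}\omega_k(y_{k+1}-y_k)\ge-\omega_jy_j=-\gamma_j^2\,\frac{y_j}{\lambda_j}.
$$
Summing \eqref{good} from $j$ to $n-1$, we obtain
\begin{equation}\label{summed}
2Kg_j\ge\gamma_j^2\Big(14K-\frac{y_j}{\lambda_j}\Big).
\end{equation}

\emph{Every index is good.} If not, let $k$ be the largest index which is not good. Then $1<\varphi_k<\lambda_k^2$, so $\lambda_k>1$. It follows that
$$
\gamma_{k+1}=\gamma_k(1-\kappa/\lambda_k)\ge\gamma_k/2>0 .
$$
In particular $k+1<n$ and $\lambda_{k+1}\ge\lambda_k/2$. By the first inequality of \eqref{step},
$$
y_{k+1}\le\log K+2\log\lambda_k\le3K\lambda_k\le6K\lambda_{k+1}.
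$$
We may apply \eqref{summed} with $j=k+1$, and get
$$
g_k\ge g_{k+1}\ge4\gamma_{k+1}^2\ge\gamma_k^2 .
$$
So $k$ is good, a contradiction.

Thus \eqref{summed} holds with $j=k_0$. By hypothesis, $y_{k_0}\le\kappa\Sigma_n=\gamma_{k_0}\le\lambda_{k_0}$. Hence $2Kg_{k_0}\ge13K\gamma_{k_0}^2$, and \eqref{goal} follows. \qed

\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{Sec5}

Let $\ell$ be a divergent weight. Since $\ell$ is nonincreasing,
$$
\int_{r_{k+1}}^{r_k}\frac{dr}{r\ell(r)}\le\frac{\log\Lambda}{\ell(r_k)},
$$
and therefore $\Sigma_n\to\infty$ as $n\to\infty$.

The set $\Omega\times(0,T]$ is a countable union of roots. So it is enough to show that $\cP^h(S\cap v_0)=0$ for each root $v_0$. As $h$ is positive and increasing, it suffices to cover $S\cap v_0$ by cells with $\sum_ih(s_i)$ arbitrarily small.

Note also that every point of a cell $v$ of generation $k$ has a neighborhood whose intersection with $\{t<T\}$ lies in $Q(z_v,2r_k)$. Consequently,
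\begin{equation}\label{miss}
S\cap v=\emptyset\quad\text{if } u\in L_\infty(Q(z_v,2r_k)).
\end{equation}

{\bf Proof of Theorem \ref{thm1}.} By Proposition \ref{eps}(i) with $r=8r_k$ and by \eqref{miss}, every cell $v\subset v_0$ which meets $S$ is active. Hence $S\cap v_0\subset S_n(v_0)$ for all $n>k_0$. For large $n$, Proposition \ref{cover} applies with $\delta=0$. It gives a covering with
$$
\sum_ih(s_i)\le Nr_{k_0}^{d-2}\varphi_{v_0}\Sigma_n^{-2},
$$
and the right-hand side tends to zero. \qed

\medskip
{\bf Proof of Theorem \ref{thm2}.} We check that $(u,p)$ is suitable in $Q_T$. The energy identity bounds $u$ in $L^t_\infty L^x_2$ and $\nabla u$ in $L_2$ up to time $T$. For $t<T$ the solution is smooth, so \eqref{LEI} holds with equality. It remains to see that $p\in L_{3/2}$ up to time $T$.

If $\Omega=\bR^4$, this follows from $u\in L_3(Q_T)$ and the Calder\'on-Zygmund estimate. If $\Omega$ is bounded, then
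$$
\|u\cdot\nabla u\|_{L_{12/11}}\le\|u\|_{L_{12/5}}\|\nabla u\|_{L_2}\le N\|u\|_{L_2}^{2/3}\|\nabla u\|_{L_2}^{4/3}\in L_{3/2}(0,T).
$$
We use maximal regularity for the Stokes system in a smooth bounded domain \cite{GS}: for zero initial and boundary data and a right-hand side in $L^t_sL^x_q$, $1<s,q<\infty$, the pressure gradient belongs to $L^t_sL^x_q$. Apply this to $\xi(t)u$, where $\xi$ is smooth and vanishes near $t=0$. We find that $\nabla p\in L_{3/2}(t_1,T;L_{12/11}(\Omega))$ for every $t_1>0$. Normalize $p$ to have zero mean. The embedding $W^1_{12/11}(\Omega)\subset L_{3/2}(\Omega)$ then gives the required integrability.

Theorem \ref{thm1} now applies. On the slice $\{t=T\}$ the parabolic metric is equivalent to the Euclidean one, and the theorem follows. \qed

\medskip
{\bf Proof of Theorem \ref{thm3}.} It suffices to consider $S\cap\{t<T\}$ for each finite $T$. Fix a root $v_0$, and let $\varphi_v^m$ and $S_n^m(v_0)$ be defined by means of $(u^m,p^m)$. The uniform bounds in $L_3\times L_{3/2}$ show that $\varphi^*=\sup_m\varphi^m_{v_0}$ is finite. Fix $n>k_0$ so large that $\varphi^*\le\exp(\Sigma_n/(28K))$.

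If a cell $v\subset v_0$ meets $S$, then $\liminf_m\varphi_v^m>1$, by Proposition \ref{eps}(ii) and \eqref{miss}. Only finitely many cells in $v_0$ have generation at most $n$. We can therefore choose one $m$ such that $\delta_m\le r_n$ and all those among them which meet $S$ are active for $(u^m,p^m)$. For this $m$,
$$
S\cap v_0\subset S^m_n(v_0).
$$
Proposition \ref{cover}, applied to $(u^m,p^m)$, covers this set by cells with
$$
\sum_ih(s_i)\le Nr_{k_0}^2\varphi^*\Sigma_n^{-2}.
$$
The bound does not involve $m$, and it tends to zero as $n\to\infty$. \qed

\end{document}
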